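\documentclass[leqno]{article}
\usepackage[margin=100pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\setlist[enumerate,1]{label={(\roman*)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\newcommand{\g}{\mathfrak g}
\newcommand{\CC}{\mathcal C}
\newcommand{\CG}{\mathcal G}
\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\rst}{r_{\mathrm{st}}}
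\newcommand{\lo}{\ell^{\circ}}
\newcommand{\loo}{\ell^{\circ\circ}}

\begin{document}
\title{Normed Fiber Functors on Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Ziegler, the points of the Bruhat-Tits building of an unramified group are the tensor norms on its forgetful functor. We determine the corresponding space for quantum groups. In residue characteristic zero and for $q$ close to $1$, it is the convex subset of the classical building on which the classical $r$-matrix is integral. This holds for every Etingof-Kazhdan quantization of a small $r$-matrix. If the reduction of $q$ has large order, or if $|q|<1$, the space is a single apartment. In the last case its origin is given by Kashiwara's crystal lattices.
\end{abstract}

\section{Introduction}

Let $\ell$ be a complete discretely valued field with valuation ring $\lo$, maximal ideal $\loo$ and residue field $\tilde\ell$. Bruhat and Tits \cite{BT1} construct the building $I(G)$ of a reductive group $G$ over $\ell$ from the root subgroups of $G(\ell)$. For the general linear group, Goldman and Iwahori \cite{GI} had obtained the same space as a space of norms. Following work of Wilson \cite{Wil} and Cornut \cite{Cor}, Ziegler \cite{Zie} extended this to all unramified groups: a point of $I(G)$ is a system of norms on the representations of $G$ which respects integral morphisms and tensor products.

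A quantum group has too few points for the construction of Bruhat and Tits to apply. It does have a monoidal category of representations and a fiber functor, and these are all that Ziegler's description uses. So there is a natural candidate for the building of a quantum group. The purpose of this article is to compute it.

\paragraph{Norms on a fiber functor}
Let $G$ be split, semisimple and simply connected, with Lie algebra $\g$ and weight lattice $P$. Let $q\in\ell^*$ not be a root of unity. We consider an $\lo$-linear monoidal category $\CC_q$ of $U_q(\g)$-modules with a lattice. If $|q|=1$, the lattices are those stable under Lusztig's integral form. If $|q|<1$ and $\tilde\ell$ has characteristic zero, they are the crystal lattices. Let $\omega_q$ be the forgetful functor from $\CC_q$ to $\ell$-vector spaces.

\begin{definition}[c.f. Definition \ref{NormDef}]
The set $N^\otimes(\omega_q)$ consists of the systems of norms on the spaces $\omega_q(V)$ which are functorial, exact and compatible with tensor products.
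\end{definition}

Every homomorphism $\tau\colon P\to\BR^{>0}$ gives such a system $\theta_\tau$: a basis of the lattice consisting of weight vectors is a splitting basis, and its members of weight $\nu$ have norm $\tau(\nu)$. These systems form an affine space $A$. For $q=1$ this is the standard apartment of $I(G)$.

\paragraph{The building of a quantum group}
Each $x\in I(G)$ defines a norm $\|\cdot\|_x$ on $\g\otimes\g$. Let $\rst\in\g\otimes\g$ be the standard classical $r$-matrix.

\begin{theorem}[c.f. Theorems \ref{TubeThm}, \ref{UnitThm} and \ref{CrystalThm}]\label{IntroQ}
\leavevmode
\begin{enumerate}
\item Assume that $\tilde\ell$ has characteristic zero and that $|q-1|<1$. Then
\[ N^\otimes(\omega_q)\cong\{x\in I(G)\mid \|\rst\|_x\le |q-1|^{-1}\}. \]
This is a closed convex subset of $I(G)$. It lies between two tubular neighbourhoods of $A$ whose radii are proportional to $-\log|q-1|$.
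\item Assume that $|q|=1$ and that the order of $q$ in $\tilde\ell^*$ is infinite or exceeds a constant depending only on the root system. Then $N^\otimes(\omega_q)=A$, in any residue characteristic.
\item Assume that $\tilde\ell$ has characteristic zero and that $|q|<1$. Then $N^\otimes(\omega_q)=A$.
\end{enumerate}
\end{theorem}

So the building of $U_q(\g)$ exhausts $I(G)$ as $q$ tends to $1$, and it shrinks to one apartment as $q$ moves away from $1$. For $\mathrm{SL}_2$, part (i) gives the points of the Bruhat-Tits tree which are at most $n$ edges away from $A$, where $n$ is the valuation of $q-1$. Part (iii) says that, up to the torus, the crystal lattices are the only lattices which are compatible with Kashiwara's Clebsch-Gordan decompositions. Here neither a weight decomposition nor stability under the Kashiwara operators is assumed.

\paragraph{General $r$-matrices}
Part (i) is a special case of a result which covers the quantum groups of Belavin-Drinfeld type, the triangular twists, and non-split groups. Let $\tilde\ell$ have characteristic zero and let $G$ be unramified and semisimple. Let $r\in\g_\ell\otimes\g_\ell$ be a solution of the classical Yang-Baxter equation with invariant symmetric part. If $\|r\|_x<1$ for some $x\in I(G)$, then the twist of Etingof and Kazhdan converges and defines a fiber functor $\omega_r$ on Drinfeld's category. Its underlying vector spaces are those of the classical fiber functor, so norms on the two functors can be compared.

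\begin{theorem}[c.f. Theorem \ref{MainThm}]\label{IntroR}
Every norm on $\omega_r$ is a norm on the classical fiber functor. The point $x\in I(G)$ gives a norm on $\omega_r$ if and only if $\|r\|_x\le1$.
\end{theorem}

As an application, we classify in Corollary \ref{ModelCor} the integral models of $\omega_r$ and determine their special fibers.

The difficulty in Theorem \ref{IntroR} is that an arbitrary norm on $\omega_r$ gives no control over the individual terms of the twist. We join such a norm to a classical one by a geodesic. The quantum $R$-matrix is an isometry at both ends, so by convexity it is congruent to the identity at all interior points. A continuity argument, carried out for one representation at a time, then shows that the geodesic never leaves $I(G)$.

\paragraph{Earlier work and limitations}
The classical case is the theorem of \cite{Zie}, which we use. The convexity properties of spaces of norms in Section \ref{NVS} are well known, see \cite{GI,Cor}. Norms on quantized function algebras over non-archimedean fields were considered by Soibelman \cite{Soi}. The Jordanian quantum group was obtained as a singular conjugate of the standard one in \cite{AKS}, and the corresponding limits of classical $r$-matrices are the boundary solutions of Gerstenhaber and Giaquinto \cite{GG}. In our picture these occur at the boundary of $N^\otimes(\omega_q)$. The use of extremal vectors in large modules in Subsections \ref{UnitSS} and \ref{CrystalSS} goes back to Lusztig \cite{Lus}, and Neshveyev and Tuset \cite{NT} use it in a similar way for invariant cocycles.

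Our results fall short of a complete classification. We do not treat $q\equiv1$ or $|q|<1$ in positive residue characteristic, nor the finitely many residue classes $q\not\equiv 1$ of small order.

\paragraph{Structure of the paper}
Section \ref{NVS} collects the facts about normed vector spaces which we need. In Section \ref{NFF} we construct $\omega_r$ and prove Theorem \ref{IntroR}. In Section \ref{QG} we prove Theorem \ref{IntroQ} and describe the integral models.

\section{Normed Vector Spaces}\label{NVS}

We fix a complete discretely valued field $\ell$. Norms are ultrametric and real-valued, and vector spaces are finite-dimensional.

A basis $(e_i)$ \emph{splits} a norm $\alpha$ if $\alpha(\sum_i a_ie_i)=\max_i|a_i|\alpha(e_i)$ for all $a_i\in\ell$. Any two norms on a vector space have a common splitting basis, see \cite{GI} and \cite[6.1]{Cor}. The dual norm $\alpha^*$ and the tensor product norm $\alpha\otimes\beta$ are split by dual bases and by tensor products of splitting bases. If $f\colon(V,\alpha)\to(W,\beta)$ has matrix $(f_{ij})$ in splitting bases $(v_j)$ and $(w_i)$, then its operator norm is
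\begin{equation}\label{OpNorm}
\|f\|=\max_{i,j}|f_{ij}|\,\beta(w_i)/\alpha(v_j)=(\alpha^*\otimes\beta)(f).
\end{equation}
We call $f$ \emph{contractive} if $\|f\|\le1$. Tensor products of contractive maps, permutations of tensor factors and the evaluation $V^*\otimes V\to\ell$ are contractive. An endomorphism $f$ with $\|f-1\|<1$ is an isometry.

\begin{construction}\label{Geod}
Let $\alpha_0$ and $\alpha_1$ be norms on $V$ with a common splitting basis $(e_i)$. For $s\in[0,1]$, let $\alpha_s$ be the norm which is split by $(e_i)$ and satisfies $\alpha_s(e_i)=\alpha_0(e_i)^{1-s}\alpha_1(e_i)^s$. We call $(\alpha_s)$ the \emph{geodesic} from $\alpha_0$ to $\alpha_1$.
\end{construction}

\begin{lemma}\label{GeodLemma}
Let $(\alpha_s)$ and $(\beta_s)$ be geodesics of norms on $V$ and $W$.
\begin{enumerate}
\item For a linear map $f\colon V\to W$, the operator norm $\|f\|_s$ with respect to $\alpha_s$ and $\beta_s$ is continuous in $s$, and $\|f\|_s\le\|f\|_0^{1-s}\|f\|_1^s$ for $0<s<1$.
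\item The geodesic $(\alpha_s)$ does not depend on the chosen basis.
\item The family $(\alpha_s\otimes\beta_s)$ is a geodesic.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{OpNorm}, the function $\|f\|_s$ is a maximum of finitely many functions $a^{1-s}b^s$. This gives (i). For (ii), apply (i) to the identity of $V$, using different bases on source and target. For (iii), use the tensor product of the bases.
\end{proof}

\begin{lemma}\label{ProjLemma}
Let $D$ be a contractive endomorphism of $(V,\alpha)$ which preserves a decomposition $V=\ell v\oplus V'$. Write $Dv=av$ and let $\chi$ be the characteristic polynomial of $D|_{V'}$. Let $v^*$ be the linear form with kernel $V'$ and $v^*(v)=1$. If $|\chi(a)|=1$, then $\alpha(v)\alpha^*(v^*)=1$.
\end{lemma}
\begin{proof}
Since $D$ is contractive, $\chi$ has coefficients in $\lo$. Hence the projector $v^*\otimes v=\chi(D)/\chi(a)$ is contractive. A non-zero projector has norm at least one.
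\end{proof}

\section{Normed Fiber Functors}\label{NFF}

\subsection{Norms on a monoidal functor}
We fix an exact $\lo$-linear monoidal category $\CC$ and an exact $\lo$-linear monoidal functor $\omega$ from $\CC$ to $\ell$-vector spaces. We write $J_{V,W}\colon\omega(V)\otimes\omega(W)\to\omega(V\otimes W)$ for its tensor structure. The following is the definition of \cite{Zie}, with no symmetry required.

\begin{definition}\label{NormDef}
A \emph{norm on $\omega$} is a family $\alpha$ of norms $\alpha_V$ on the spaces $\omega(V)$ such that:
\begin{enumerate}
\item The map $\omega(f)$ is contractive for every morphism $f$ of $\CC$.
\item The maps $J_{V,W}$ and the unit isomorphism $\ell\cong\omega(\mathbf 1)$ are isometries.
\item For each short exact sequence $0\to V'\to V\to V''\to0$, the norms $\alpha_{V'}$ and $\alpha_{V''}$ are the subspace and quotient norms of $\alpha_V$.
\end{enumerate}
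We denote the set of norms on $\omega$ by $N^\otimes(\omega)$.
\end{definition}

\begin{lemma}\label{NormBasics}
\leavevmode
\begin{enumerate}
\item If $V$ has a dual $V^*$ in $\CC$, then $\alpha_{V^*}=\alpha_V^*$ for every norm $\alpha$ on $\omega$.
\item Assume that all short exact sequences in $\CC$ split. If $\alpha_0$ and $\alpha_1$ are norms on $\omega$, then the termwise geodesic $(\alpha_s)$ consists of norms on $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The evaluation is contractive, which gives $\alpha_V^*\le\alpha_{V^*}$. The coevaluation is contractive, which gives the reverse inequality. This proves (i).

In (ii), condition (iii) of Definition \ref{NormDef} follows from its condition (i). The remaining conditions say that certain linear maps are contractive, namely the $\omega(f)$, the $J_{V,W}^{\pm1}$ and the unit isomorphism with its inverse. By Lemma \ref{GeodLemma} this persists along the geodesic.
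\end{proof}

\subsection{The classical case}
For the rest of this section we assume that $\tilde\ell$ has characteristic zero, and we fix a coefficient field $k\subset\lo$. Let $G$ be a connected semisimple group over $k$ with Lie algebra $\g$, and let $\CG=G_{\lo}$. We write $I(G)$ for the building of $G_\ell$ and $\Rep G$ for the category of finite-dimensional representations over $k$.

Since $\Rep G$ is semisimple, every dualizable representation of $\CG$ is isomorphic to $V\otimes_k\lo$ for some $V\in\Rep G$, and all short exact sequences of such representations split. So a norm on the forgetful functor $\omega_G$ of $\CG$ is a family of norms $\theta_V$ on $V_\ell$, for $V\in\Rep G$, such that all morphisms of $\Rep G$ are contractive and $\theta_{V\otimes W}=\theta_V\otimes\theta_W$. We call such a family \emph{classical}.

\begin{theorem}[{Ziegler \cite[Theorem 1.3]{Zie}}]\label{ZieThm}
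There is a $G(\ell)$-equivariant bijection $x\mapsto\theta_x$ from $I(G)$ to the set of classical norms.
\end{theorem}

Under this bijection, the norms in an apartment are split by a common basis of weight vectors, and the logarithms of the norms of these vectors are affine functions. Hence geodesics of $I(G)$ are termwise geodesics. If $G$ is split, the standard apartment $A$ consists of the norms $\theta_\tau$ from the introduction. We write $\|\cdot\|_x$ for the norms given by $\theta_x$ and for the associated operator norms.

\begin{lemma}\label{ClassLemma}
Let $x\in I(G)$.
\begin{enumerate}
\item For each $V\in\Rep G$, the action map $\g_\ell\otimes V_\ell\to V_\ell$ is contractive.
\item For $z\in\g_\ell\otimes\g_\ell$, the operator $(\ad\otimes\ad)(z)$ on $\g_\ell\otimes\g_\ell$ has norm $\|z\|_x$.
\item An element $z\in V^G\otimes_k\ell$ satisfies $\|z\|_x<1$ if and only if $z\in V^G\otimes_k\loo$.
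\end{enumerate}
\end{lemma}
\begin{proof}
The action map is a morphism of $\Rep G$, which gives (i). Every injective morphism of $\Rep G$ has a left inverse and is therefore isometric. For (ii), apply this to $\ad\otimes\ad\colon\g\otimes\g\to\End(\g\otimes\g)$ and use \eqref{OpNorm} and Lemma \ref{NormBasics} (i). For (iii), apply it to $V^G\subset V$.
\end{proof}

\subsection{Quantization}
We fix an element $r\in\g_\ell\otimes\g_\ell$ such that $t=r+r_{21}$ is invariant and
\[ [r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0. \]

\begin{definition}
A \emph{monomial of degree $n$} is an element of $U(\g_\ell)^{\otimes2}$ obtained from $r^{\otimes n}\in\g_\ell^{\otimes2n}$ by permuting the factors and then multiplying together the first $a$ and the last $2n-a$ of them, for some $0\le a\le2n$. An \emph{$r$-series} is a formal series $\sum_{n\ge0}\hbar^nX_n$ in which $X_0=1$ and $X_n$ is a $\BQ$-linear combination of monomials of degree $n$.
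\end{definition}

The $r$-series form a group which is stable under the flip and contains $\exp(\hbar t/2)$. We fix a Drinfeld associator $\Phi$ with rational coefficients \cite{Dri}.

\begin{theorem}[{Etingof-Kazhdan \cite[\S\S3, 6, 10]{EK1}, see also \cite{Enr}}]\label{EKThm}
There is an $r$-series $J=1+\hbar r/2+\cdots$, whose coefficients are given by universal formulas in $r$, such that
\[ \Phi(\hbar t_{12},\hbar t_{23})\cdot(\Delta\otimes\id)(J)\cdot(J\otimes1)=(\id\otimes\Delta)(J)\cdot(1\otimes J). \]
\end{theorem}

The associated $R$-matrix is the $r$-series
\begin{equation}\label{RDef}
R=J_{21}^{-1}\exp(\hbar t/2)J=1+\hbar r+\cdots.
\end{equation}

\begin{lemma}\label{EstLemma}
Let $V,W\in\Rep G$ and choose arbitrary norms on $\g_\ell$, $V_\ell$ and $W_\ell$. Let $c\ge1$ bound the operator norms of the action maps of $V$ and $W$. Then the coefficient $X_n$ of any $r$-series acts on $V_\ell\otimes W_\ell$ with operator norm at most $(c^2\|r\|)^n$.
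\end{lemma}
\begin{proof}
A monomial of degree $n$ acts by tensoring with $r^{\otimes n}$, permuting factors and applying $2n$ action maps. Rational numbers have absolute value at most one.
\end{proof}

From now on we assume that $r$ is \emph{small}, by which we mean that $\|r\|_{x_0}<1$ for some point $x_0\in I(G)$.

\begin{construction}\label{OmegaR}
By Lemma \ref{ClassLemma} (iii) we have $t\in(\g\otimes\g)^G\otimes_k\loo$. Let $\CC_r$ be the category with the same objects and tensor product as $\Rep G$ and with morphisms $\Hom_G(V,W)\otimes_k\lo$. The convergent series $\Phi(t_{12},t_{23})$ and the composition $\beta$ of $\exp(t/2)$ with the flip are morphisms of $\CC_r$. They make $\CC_r$ into a braided monoidal category \cite{Dri}. Its exact sequences are the split ones.

By Lemmas \ref{ClassLemma} (i) and \ref{EstLemma} at the point $x_0$, every $r$-series converges at $\hbar=1$ on every $V_\ell\otimes W_\ell$. We denote the sums of $J$ and $R$ by $J_{V,W}$ and $R_{V,W}$. By Theorem \ref{EKThm}, the maps $J_{V,W}$ make $V\mapsto V_\ell$ into a monoidal functor $\omega_r$ on $\CC_r$.
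\end{construction}

\subsection{Main result}
We continue with the small element $r$ from the previous subsection.

\begin{theorem}\label{MainThm}
The norms on $\omega_r$ are exactly the classical norms $\theta_x$ for which $\|r\|_x\le1$. They form a closed convex subset of $I(G)$, on which $\|R_{\g,\g}-1\|_x=\|r\|_x$.
\end{theorem}

\begin{proof}
Suppose first that $\|r\|_x\le1$. By Lemmas \ref{ClassLemma} (i) and \ref{EstLemma}, all terms of the convergent series $J_{V,W}$ and $J_{V,W}^{-1}$ are contractive for $\theta_x$. Hence $J_{V,W}$ is an isometry and $\theta_x$ is a norm on $\omega_r$. The set of these points $x$ is closed and convex by Lemma \ref{GeodLemma}.

Next we note that
\begin{equation}\label{REq}
\|R_{\g,\g}-1\|_x=\|r\|_x\quad\text{if }\|r\|_x<1.
\end{equation}
Indeed, the linear term in \eqref{RDef} has norm $\|r\|_x$ by Lemma \ref{ClassLemma} (ii), and the higher terms have norm at most $\|r\|_x^2$ by Lemma \ref{EstLemma}.

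Now let $\alpha_1$ be any norm on $\omega_r$, and let $(\alpha_s)$ be the geodesic from $\alpha_0=\theta_{x_0}$ to $\alpha_1$. By Lemma \ref{NormBasics} (ii), each $\alpha_s$ is a norm on $\omega_r$. We equip tensor products of the spaces $V_\ell$ with the tensor products of the norms $\alpha_{s,V}$ and put
\begin{align*}
\varepsilon(s)&=\|r\|_s,\\
\delta(s)&=\|R_{\g,\g}-1\|_s,\\
c_V(s)&=\max\bigl(1,\|\g_\ell\otimes V_\ell\to V_\ell\|_s\bigr).
\end{align*}
These functions are continuous by Lemma \ref{GeodLemma}. We have $\varepsilon(0)<1$ and $c_V(0)=1$ for all $V$.

\emph{Step 1: We have $\delta(s)<1$ for $s<1$, and $\delta(1)\le1$.}
By \eqref{RDef}, the composition of $R_{\g,\g}$ with the flip is $J_{\g,\g}^{-1}\circ\beta\circ J_{\g,\g}$. Since $\beta$ is a morphism of $\CC_r$, this is contractive for $\alpha_1$. So $\delta(1)\le1$. By \eqref{REq} we have $\delta(0)<1$. The claim follows from Lemma \ref{GeodLemma} (i).

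\emph{Step 2: For all $s$ and all $V,W\in\Rep G$ we have the implications}
\begin{align}
\varepsilon(s)\max(c_V(s),c_W(s))^2<1&\ \Longrightarrow\ \alpha_{s,V\otimes W}=\alpha_{s,V}\otimes\alpha_{s,W},\label{Imp1}\\
\varepsilon(s)\max(c_\g(s),c_V(s))^2<1&\ \Longrightarrow\ c_V(s)=1.\label{Imp2}
\end{align}
Under the hypothesis of \eqref{Imp1}, Lemma \ref{EstLemma} gives $\|J_{V,W}-1\|_s<1$. So $J_{V,W}$ is an isometry from $\alpha_{s,V}\otimes\alpha_{s,W}$ to itself. It is also an isometry from this norm to $\alpha_{s,V\otimes W}$, so the two norms agree. For \eqref{Imp2}, the action map is a morphism of $\CC_r$ and hence contractive on $((\g\otimes V)_\ell,\alpha_{s,\g\otimes V})$. By \eqref{Imp1} the norm on the source is $\alpha_{s,\g}\otimes\alpha_{s,V}$.

\emph{Step 3: Propagation.}
Let $S$ be the set of $s\in[0,1]$ with $\varepsilon(s)<1$ and $c_\g(s)=1$. It contains $0$, and it is open by continuity and \eqref{Imp2} for $V=\g$. Let $\sigma>0$ be the supremum of those $s$ for which $[0,s]\subset S$.

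Fix $V\in\Rep G$. The set of $s\in[0,\sigma)$ with $c_V(s)=1$ contains $0$ and is closed in $[0,\sigma)$. It is also open, by continuity and \eqref{Imp2}. So $c_V=1$ on $[0,\sigma)$. Since this holds for every $V$, implication \eqref{Imp1} shows that $\alpha_s$ is classical for $s<\sigma$. By Theorem \ref{ZieThm} and \eqref{REq} we get $\varepsilon(s)=\delta(s)$ for $s<\sigma$. By continuity, $\alpha_\sigma$ is classical, $c_\g(\sigma)=1$ and $\varepsilon(\sigma)=\delta(\sigma)$.

If $\sigma<1$, then Step 1 gives $\varepsilon(\sigma)<1$. So $\sigma$ lies in the open set $S$, which contradicts its definition. Hence $\sigma=1$. Therefore $\alpha_1=\theta_x$ for some $x\in I(G)$, and $\|r\|_x=\varepsilon(1)=\delta(1)\le1$. This also proves the last claim.
\end{proof}

\section{The building of a quantum group}\label{QG}

In this section $G$ is split and simply connected, with maximal torus $T$, weight lattice $P$, dominant weights $P^+$ and fundamental weights $\varpi_i$. We normalize the invariant form on $\g$ so that short roots have square length $2$. Let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots. We fix $q\in\ell^*$ which is not a root of unity, and all $U_q(\g)$-modules are of type $1$.

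If $|q|=1$, we let $\CC_q$ be the category of weight modules for Lusztig's integral form \cite[Chapter 31]{Lus} which are free of finite rank over $\lo$. It is an exact rigid monoidal category. We let $\omega_q$ be the base change to $\ell$.

\subsection{The case $q\equiv1$}
We assume that $\tilde\ell$ has characteristic zero and that $|q-1|<1$. Write $q=\exp(h/2)$, so that $|h|=|q-1|$. Choose root vectors $e_a\in\g$ with $(e_a,e_{-a})=1$, and let $t_0$ be the Cartan part of the Casimir tensor. The standard $r$-matrix is
\[ \rst=\tfrac12t_0+\sum_{a>0}e_a\otimes e_{-a}. \]
It has norm $1$ at each point of $A$, so $r=h\rst$ is small.

The Hopf algebra obtained from $U(\g)[[\hbar]]$ by the twist of Theorem \ref{EKThm} for $\rst$ is the Drinfeld-Jimbo algebra, by an isomorphism which is the identity on the Cartan subalgebra \cite[\S6]{EK1}, \cite[\S\S3--4]{EK6}. Moreover, every object of $\CC_q$ is a direct sum of Weyl modules, since its reduction is a representation of $G_{\tilde\ell}$ and hence semisimple. So the substitution $\hbar\mapsto h$ identifies $(\CC_r,\omega_r)$ with $(\CC_q,\omega_q)$.

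We equip $I(G)$ with the metric $d$ given by the invariant form on the vectors $\log\tau\in\Hom(P,\BR)$. Let $M$ be the maximal length of a root.

\begin{theorem}\label{TubeThm}
We have $N^\otimes(\omega_q)=\{x\in I(G)\mid\|\rst\|_x\le|q-1|^{-1}\}$. With $m=-\log|q-1|$, this set contains all $x$ with $d(x,A)\le m/2M$, and all its points satisfy $d(x,A)\le|\rho^\vee|\,m$.
\end{theorem}
\begin{proof}
The first claim is Theorem \ref{MainThm}. Two points $x,y$ lie in a common apartment, so their norms on $\g_\ell$ differ by a factor of at most $\exp(Md(x,y))$. Taking $y\in A$ gives $\|\rst\|_x\le\exp(2Md(x,A))$, which proves the second claim.

For the third claim put $c=\|\rst\|_x$. The bracket sends $\rst$ to $H=\sum_{a>0}[e_a,e_{-a}]$, so $\|H\|_x\le c$. Since $a(H)=(a,2\rho)\neq0$ for every root $a$, the element $H$ is regular. Let $U$ be the positive unipotent subgroup and $\mathfrak n$ its Lie algebra. By the Iwasawa decomposition we can write $\theta_x=u\cdot\theta_\tau$ with $u\in U(\ell)$. Write
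\[ u=\prod_{a>0}\exp(s_ae_a),\qquad \Ad(u^{-1})H=H+\sum_{b>0}n_be_b. \]
Then $\|H\|_x\le c$ says that $c\ge1$ and $|n_b|\tau(b)\le c$ for all $b$. Define $\tau'(\nu)=\tau(\nu)c^{-\langle\nu,\rho^\vee\rangle}$. Then $|n_b|\tau'(b)\le1$ for all $b>0$.

Since $H$ is regular, $u\mapsto\Ad(u^{-1})H$ is a $T$-equivariant isomorphism of $k$-varieties from $U$ to $H+\mathfrak n$. So $s_a$ is a polynomial over $k$ in the $n_b$ which is homogeneous of weight $a$. Hence $|s_a|\tau'(a)\le1$. It follows that $u$ fixes $\theta_{\tau'}$, and therefore
\[ d(x,A)\le d(u\cdot\theta_\tau,u\cdot\theta_{\tau'})=|\rho^\vee|\log c.\qedhere \]
\end{proof}

\begin{example}\label{SL2}
Let $G=\mathrm{SL}_2$ with positive root $a$ and standard basis $e,H,f$ of $\g$. The symmetric part of $\rst$ has norm one everywhere, and the bracket identifies $\Lambda^2\g$ with $\g$. So $\|\rst\|_x=\|H\|_x$. At the point $\exp(se)\cdot\theta_\tau$ this equals $\max(1,|s|\tau(a))$, which is $|\pi|^{-j}$ for a uniformizer $\pi$ if the point is $j$ edges away from $A$. So $N^\otimes(\omega_q)$ is the neighbourhood of $A$ whose radius, counted in edges, is the valuation of $q-1$.
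\end{example}

\subsection{Integral models}
We continue to assume that $\tilde\ell$ has characteristic zero, and we let $r$ be any small element as in Section \ref{NFF}. An \emph{integral model} of $\omega_r$ is a family of lattices $\Lambda(V)\subset V_\ell$ which is preserved by the morphisms of $\CC_r$ and satisfies $J_{V,W}(\Lambda(V)\otimes\Lambda(W))=\Lambda(V\otimes W)$. The reduction of $\CC_r$ modulo $\loo$ is $\Rep G$, so the special fiber of such a model is a monoidal functor on $\Rep G$.

\begin{corollary}\label{ModelCor}
\leavevmode
\begin{enumerate}
\item The integral models of $\omega_r$ are the families $V\mapsto gV_{\lo}$ for those cosets $gG(\lo)$ in $G(\ell)$ for which $\Ad(g^{-1})r\in\g_{\lo}\otimes\g_{\lo}$.
\item The reduction $\bar r$ of $\Ad(g^{-1})r$ is a skew solution of the classical Yang-Baxter equation. Its Etingof-Kazhdan series acts by a finite sum on every $V\otimes W$, and this sum is the tensor structure of the special fiber.
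\item The special fiber is a symmetric monoidal functor if and only if $\bar r=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Integral models correspond to norms on $\omega_r$ with values in $|\ell|$. A classical norm $g'\cdot\theta_\tau$ has this property if and only if $\tau(P)\subset|\ell^*|$, in which case $\theta_\tau$ is a $T(\ell)$-translate of the norm given by the lattices $V_{\lo}$. So (i) follows from Theorem \ref{MainThm}.

For (ii), the element $\bar r$ is skew because $t$ reduces to zero. Conjugation by $g$ turns $J$ into the series associated to $\Ad(g^{-1})r$. The terms of this series are integral and tend to zero on $V_\ell\otimes W_\ell$, so almost all of them reduce to zero.

If $\bar r=0$, then $J$ reduces to $1$. Otherwise the last claim of Theorem \ref{MainThm} shows that $R_{\g,\g}$ does not reduce to $1$. This gives (iii).
\end{proof}

In Example \ref{SL2}, the element $g=\exp(se)$ with $|sh|=1$ gives a non-zero multiple of $e\wedge H$ for $\bar r$. This is the contraction of \cite{AKS} to the Jordanian quantum group.

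\subsection{The case of large residual order}\label{UnitSS}
We now allow any residue characteristic and assume that $|q|=1$. Let $\tilde q\in\tilde\ell^*$ be the reduction of $q$. For $\lambda\in P^+$, let $\Delta^+(\lambda)\in\CC_q$ be the Weyl module generated by a highest weight vector $\eta_\lambda$ of weight $\lambda$. Let $\Delta^-(\lambda)$ be the one generated by a lowest weight vector $\xi_\lambda$ of weight $-\lambda$. We use two results of Lusztig:
\begin{enumerate}[label=(L\arabic*)]
\item The natural maps $\Delta^\pm(\lambda+\mu)\to\Delta^\pm(\lambda)\otimes\Delta^\pm(\mu)$ are injective with free cokernel \cite[27.1, 27.3]{Lus}.
\item For each $V\in\CC_q$ and each $b\in V$ of weight $\nu$, there are $\lambda,\mu\in P^+$ with $\mu-\lambda=\nu$ and a morphism $\Delta^-(\lambda)\otimes\Delta^+(\mu)\to V$ which sends $\xi_\lambda\otimes\eta_\mu$ to $b$ \cite[23.3.10, 31.2.7]{Lus}.
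\end{enumerate}

\begin{theorem}\label{UnitThm}
Assume that, for each $i$, the reduction of $\Delta^+(\varpi_i)$ is simple and $\tilde q^{(2\rho,\varpi_i-\nu)}\ne1$ for all of its weights $\nu\neq\varpi_i$. Then $N^\otimes(\omega_q)=A$.
\end{theorem}

The assumption holds if $\tilde q$ is not a root of unity. It also holds if the order of $\tilde q$ exceeds a constant depending only on the root system. Indeed, the integers $(2\rho,\varpi_i-\nu)$ are positive and finite in number, and Weyl modules with highest weight in the lowest alcove are simple by the linkage principle \cite{And}.

\begin{proof}
The $\theta_\tau$ are norms on $\omega_q$, since morphisms preserve weights and exact sequences split as sequences of $P$-graded $\lo$-modules.

Conversely, let $\alpha$ be a norm on $\omega_q$, and put $\tau^+(\lambda)=\alpha(\eta_\lambda)$ and $\tau^-(\lambda)=\alpha(\xi_\lambda)$. By (L1) and the exactness of $\alpha$, both functions are multiplicative on $P^+$.

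Let $K$ be the operator which acts by $q^{(2\rho,\nu)}$ in weight $\nu$. For a suitable sign, $K^{\pm1}$ is an isomorphism $V\to V^{**}$ in $\CC_q$. So $K$ is an isometry of each $\alpha_V$ by Lemma \ref{NormBasics} (i). By our assumption, Lemma \ref{ProjLemma} applies to $K$ and the highest weight line of $\Delta^+(\varpi_i)$. It gives
\[ \alpha(\eta_{\varpi_i})\,\alpha^*(\eta_{\varpi_i}^*)=1. \]
The reduction of $\Delta^+(\varpi_i)^*$ is simple, so this module is generated by its lowest weight vector $\eta_{\varpi_i}^*$. Hence it is isomorphic to $\Delta^-(\varpi_i)$, and $\tau^-(\varpi_i)\tau^+(\varpi_i)=1$. Thus $\tau^+$ extends to a homomorphism $\tau\colon P\to\BR^{>0}$ with $\tau^-(\lambda)=\tau(-\lambda)$.

Now (L2) shows that $\alpha(b)\le\tau(-\lambda)\tau(\mu)=\tau(\nu)$ for each $b\in V$ of weight $\nu$. So $\alpha_V\le\theta_{\tau,V}$ for all $V$. Applying this to $V^*$ and dualizing gives the reverse inequality.
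\end{proof}

\subsection{Crystal lattices}\label{CrystalSS}
Finally we assume that $\tilde\ell$ has characteristic zero and that $|q|<1$. Then the local ring of $\BQ[q]$ at $q=0$ is a subring of $\lo$. For $\lambda\in P^+$, let $V(\lambda)$ be the simple $U_q(\g)$-module with highest weight vector $v_\lambda$. Let $L(\lambda)$ be the $\lo$-span of its crystal lattice, and let $B(\lambda)\subset L(\lambda)/\loo L(\lambda)$ be its crystal basis.

We let $\CC_q$ be the category of pairs $(V,L)$ which are isomorphic to a finite direct sum of pairs $(V(\lambda),L(\lambda))$. Its morphisms are the $U_q(\g)$-linear maps which preserve the lattices, its exact sequences are the split ones, and $\omega_q$ forgets the lattice. With the coproduct of \cite{Kas}, the following holds by \cite[Theorems 1--3]{Kas}:
\begin{enumerate}[label=(K\arabic*)]
\item The module $V(\lambda)\otimes V(\mu)$ has a decomposition into modules $V(\kappa)$ which respects the crystal lattices and the crystal bases. In particular $\CC_q$ is monoidal.
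\item The highest weight vectors of the summands reduce to the elements $v_\lambda\otimes b$, where $b\in B(\mu)$ satisfies $\varepsilon_i(b)\le\langle\lambda,a_i^\vee\rangle$ for all simple coroots $a_i^\vee$.
\end{enumerate}
The evaluation and coevaluation maps are in general not both integral, so $\CC_q$ is not rigid and the previous proof does not apply.

\begin{theorem}\label{CrystalThm}
We have $N^\otimes(\omega_q)=A$.
\end{theorem}
\begin{proof}
As before, the $\theta_\tau$ are norms on $\omega_q$. Let $\alpha$ be any norm. Since $V(\lambda+\mu)$ is a direct summand of $V(\lambda)\otimes V(\mu)$ in $\CC_q$, the function $\lambda\mapsto\alpha(v_\lambda)$ is multiplicative. We extend it to a homomorphism $\tau\colon P\to\BR^{>0}$. Let $v_\lambda^*$ be the linear form which is $1$ on $v_\lambda$ and vanishes on the other weight spaces. We claim that
\begin{equation}\label{TopEq}
\alpha^*(v_\lambda^*)=\tau(\lambda)^{-1}.
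\end{equation}

Let $V=V(\lambda)$, and let $V'$ be the simple module with lowest weight $-\lambda$. Let $c\in V\otimes V'$ and $e\in(V\otimes V')^*$ be the inclusion and the projection of the trivial summand in (K1). They have weight zero, and they have norm at most one because they are morphisms of $\CC_q$. By (K2), the element $c$ reduces to $v_\lambda\otimes b'$ for the lowest weight element $b'$ of the crystal of $V'$, and $e$ reduces to the corresponding element of the dual basis.

Contracting $c\otimes e$ along $V'$ gives an endomorphism $D$ of $V$ which is contractive for $\alpha$. It preserves $L(\lambda)$ and the weight spaces, and it reduces to the projector onto the highest weight line. So its eigenvalue on $v_\lambda$ is a unit, and its characteristic polynomial on the sum of the other weight spaces reduces to a power of the variable. Now \eqref{TopEq} follows from Lemma \ref{ProjLemma}.

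Next fix $\mu\in P^+$ and a weight $\nu$ of $V(\mu)$. Choose $\lambda$ so large that the inequalities in (K2) hold for all $b\in B(\mu)$. Then each $b\in B(\mu)$ of weight $\nu$ determines a summand $V(\lambda+\nu)$ of $V(\lambda)\otimes V(\mu)$. Let $f_b$ and $g_b$ be its inclusion and projection, and put
\[ w_b=(v_\lambda^*\otimes\id)\bigl(f_b(v_{\lambda+\nu})\bigr),\qquad \varphi_b(w)=v_{\lambda+\nu}^*\bigl(g_b(v_\lambda\otimes w)\bigr). \]
The $w_b$ lie in the weight space $L(\mu)_\nu$ and reduce to its crystal basis. The $\varphi_b$ vanish on the other weight spaces, are integral on $L(\mu)$, and reduce to the dual basis. By Nakayama's lemma, these elements are bases of $L(\mu)_\nu$ and of its dual.

Since $f_b$ and $g_b$ are contractive, \eqref{TopEq} gives
\[ \alpha(w_b)\le\tau(\lambda)^{-1}\tau(\lambda+\nu)=\tau(\nu),\qquad \alpha^*(\varphi_b)\le\tau(\lambda+\nu)^{-1}\tau(\lambda)=\tau(\nu)^{-1}. \]
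For varying $\nu$ and $b$, the first inequality says that $\alpha\le\theta_\tau$ on $V(\mu)$. The second says that $\alpha^*\le\theta_\tau^*$. Hence $\alpha=\theta_\tau$ on each $V(\mu)$, and therefore on all of $\CC_q$.
\end{proof}

\end{document}
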